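# How to calculate the probabilities of typical and rare distances in random uncorrelated networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the distance between two nodes of a random uncorrelated network (configuration model) with $N$ nodes, above the percolation threshold. The degrees are arbitrary apart from a bounded sixth moment. When a positive fraction of the nodes have degree one, we prove that a branching-process formula gives the probability of distance $x$ with *relative* error $O((x+\ln N)^2/N)$, for all $x\le\sqrt N/k_{\max}$. This range extends from neighbouring nodes to far beyond the typical diameter. With or without nodes of degree one, we calculate the leading finite-size correction to the distance distribution, which has order $(\ln N)^2/N$. We also obtain the average path length up to an error of that order.

## 1. Introduction

The distribution of distances is a basic characteristic of a network. Its centre describes the small-world effect, while its tails describe exceptionally close and exceptionally remote pairs of nodes. For uncorrelated networks, Fronczak, Fronczak and Hołyst [1] refined the estimate of [2] and proposed

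$$\mathbb P(d_{ij}>x)\approx\exp\Big[-\frac{k_ik_j}{\langle k\rangle N}\,\nu^{x-1}\Big],\qquad \nu=\frac{\langle k^2\rangle}{\langle k\rangle}-1. \tag{1}$$

Their derivation treats different walks as independent, and its error does not vanish as $N\to\infty$.

The correct limit law involves two branching processes. It was derived by Dorogovtsev, Mendes and Samukhin [3], who also found its mean and tails. Van der Hofstad, Hooghiemstra and Van Mieghem [4] proved it for independent degrees with power-law exponent above three. Their additive error is smaller than any power of $1/\ln N$, and they left the convergence of the mean open. Barbour and Reinert [5] obtained additive errors that are inverse powers of $N$ for random intersection graphs. The mean distance in regular graphs, including its oscillations, was studied in [6].

An additive estimate does not determine probabilities smaller than its error. Rare long distances have been analysed mainly through the diameter, for given degrees in [7] and very precisely for Erdős–Rényi graphs in [8].

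Here we prove a relative estimate that covers the centre and both tails at once, and we identify the first correction to the limit law. Our moment assumption is stronger than that of [4].

The proof uses the deterministic recursion for large neighbourhoods [3, 9], started from a random initial condition as in [3, 10]. We compare it with the network one step at a time, in the manner of weak-error analysis [11]. The new ingredient is an exact identity for a single link, Eq. (21), in which all first-order terms cancel.

## 2. Random uncorrelated networks – model and main formulas

Node $v=1,\dots,N$ carries $k_v\ge1$ stubs. The $L=\langle k\rangle N$ stubs are paired uniformly at random, with $L$ even and with loops and multiple links allowed. If the degrees are random, our results apply conditionally on them. We use the following notation.

i. $N_k$ is the number of nodes of degree $k$. We put $P(k)=N_k/N$, $Q(k)=kN_k/L$ and $f(u)=\sum_kQ(k)u^{k-1}$. The distribution generated by $f$ has mean $\nu$ and variance $\sigma^2$.

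ii. $Z_r$ is the branching process with offspring generating function $f$ and $Z_0=1$, and $W=\lim Z_r/\nu^r$. The function $\phi(u)=\mathbb Ee^{-uW}$ satisfies $\phi(\nu u)=f(\phi(u))$.

iii. $W_n$ and $W'_n$ are independent sums of $n$ independent copies of $W$.

iv. $p^-_{ij}(x)=\mathbb P(d_{ij}>x)$ and $p^*_{ij}(x)=\mathbb P(d_{ij}=x)$, for $i\ne j$.

Throughout we assume that, for a fixed $K$,

$$\langle k^6\rangle\le K,\qquad \nu\ge1+1/K. \tag{2}$$

In particular $k_{\max}\le(KN)^{1/6}$. Positive constants $c,C$ depend on $K$, and $N$ is large. Define

$$\theta_x=\frac{\nu^x}{(\nu-1)L},\qquad \Phi_{ij}(\theta)=\mathbb E\,e^{-\theta W_{k_i}W'_{k_j}},\qquad \Pi_{ij}(x)=\Phi_{ij}(\theta_{x-1})-\Phi_{ij}(\theta_x).$$

The function $\Phi_{ij}(\theta_x)$ is the law of [3, 4], evaluated at the actual degree sequence.

**Theorem 1.** *Suppose also that $P(1)\ge1/K$. For all $1\le x\le\sqrt N/k_{\max}$,*

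$$p^*_{ij}(x)=\Pi_{ij}(x)\Big[1+O\Big(\frac{(x+\ln N)^2}{N}\Big)\Big], \tag{3}$$

*with a constant depending only on $K,k_i,k_j$.*

**Theorem 2.** *Let $D=\theta\,d/d\theta$ and*

$$\chi=\frac1{2\nu^2}\Big[\frac{\sigma^4}{\nu-1}-\sum_kQ(k)\,k\,(k-1-\nu)^2\Big].$$

*For all $x\ge1$, with a constant depending only on $K$,*

$$p^-_{ij}(x)=\Phi_{ij}(\theta_x)+\chi\,\frac{(\log_\nu N)^2}{L}\,D^2\Phi_{ij}(\theta_x)+O\Big((k_ik_j)^4\frac{\ln N}N\Big). \tag{4}$$

The range of Theorem 1 always reaches $cN^{1/3}$, and it reaches $c\sqrt N$ for bounded degrees. At its upper end the probabilities are exponentially small in $x$.

The order of the error in (3) is attained whenever $\chi$ stays away from zero. Indeed $D^2\Phi_{ij}(\theta)=-k_ik_j\theta+O(\theta^2)$. If $\theta_x$ is a small constant, (4) therefore gives a relative error of exact order $(\ln N)^2/N$.

The assumption on $P(1)$ cannot be dropped from Theorem 1. For 3-regular networks and $x=\lceil3\log_2N\rceil$, we have $\Pi_{ij}(x)\le e^{-cN^2}$. This is far below the probability of a single pairing that realizes this distance.

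## 3. Exploration of the network

We treat two events together. Case (a) is $\{d_{ij}>x\}$ and case (b) is $\{d_{ij}=x\}$. In case (b) we assume the hypotheses of Theorem 1 and let constants depend on $k_i,k_j$.

By symmetry we take $\kappa:=k_j\le k_i$. We put $\bar x=x+\ln N$ and omit additive terms $O(e^{-N^{3/4}})$. The following facts are proved in Appendix A.

**Lemma 1.** *We have $\mathbb EW=1$, $\mathbb EW^2=1+\sigma^2/(\nu(\nu-1))$ and $\mathbb EW^4\le C$. Moreover, $\mathbb Ee^{s(W-1)}\le e^{Cs^2}$ for all $s\le c/k_{\max}$, and $\mathbb P(0<W_n\le u)\le Cu^c$ for all $n$.*

### 3.1 Revealing one link at a time

We explore from $i$, layer by layer. The state consists of:

- a counter $t$;
- the numbers $A$ and $B$ of unpaired stubs on found nodes at distances $x-t$ and $x-t+1$ from $i$;
- the numbers $S_k$ of unfound nodes of degree $k$, excluding $j$.

Initially $(A,B,t)=(k_i,0,x)$. Put

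$$n=A+B,\qquad \tilde n=A+B/\nu,\qquad M=n+\sum kS_k,\qquad \tau=\ln(N/n),$$
$$\eta=\frac1N\sum k^2(N_k-S_k),\qquad U=\sum k^4(N_k-S_k).$$

Note that $n\le N\eta\le U\le KN$.

A step pairs one of the $A$ stubs with one of the other $M+\kappa-1$ free stubs.

| Partner | Number of choices | Effect |
|---|---|---|
| current layer | $A-1$ | $A\to A-2$ |
| next layer | $B$ | $(A,B)\to(A-1,B-1)$ |
| new node of degree $k$ | $kS_k$ | $(A,B,S_k)\to(A-1,B+k-1,S_k-1)$ |
| node $j$ | $\kappa$ | $d_{ij}=x-t+1$ |

The *degree of a step* is $k$ in the third row and $1$ otherwise. When $A=0<B$, a new layer starts with $(A,B,t)\to(B,0,t-1)$.

Fix small constants $\delta\ll\delta_1\ll\delta_0$. The exploration runs until one of three things happens.

- It is *decided* when $j$ is hit or $n=0$.
- It is *stopped* when a layer starts with $t=1$ or $A\ge\delta N$.
- It is *abandoned* after $\lfloor\delta_1N\rfloor$ steps.

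Hölder's inequality gives $\eta\le C\delta_1^{2/3}\le\delta_0/8$ throughout.

**Lemma 2.** *For some $c_0>0$, the probability of running after $m$ steps with $n<c_0m$ is at most $e^{-cm}$. The probability of abandonment is at most $e^{-cN}$.*

**Proof.** The increment $\Delta n$ is at least $-2$. It has conditional mean $\nu-1-O(\eta)\ge c$ and bounded second moment. Hence $\mathbb E[e^{-s\Delta n}\mid\text{past}]\le e^{-c}$ for a small $s>0$, and Markov's inequality gives the first claim. On abandonment, the last layer started with $n<\delta N$ at a step $m\ge(\delta_1-\delta)N-1$. So $n<c_0m$ at that step. ∎

### 3.2 An almost conserved quantity

Replace $A,B$ by real numbers $X,Y\ge0$, allow real $S_k\in[0,N_k]$, and define $n,\tilde n,M,\tau,\eta$ as before. Let

$$g(u)=\frac1M\sum_kkS_ku^{k-1},\qquad y_0=1,\quad y_1=1-\frac XM,\quad y_{r+1}=g(y_r)\ \ (r\ge1).$$

Define $F=F^t(X,Y,S)$, a function $H$ and a weight $\omega$ by

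$$\begin{aligned}&\text{(a)}\quad F=y_t^\kappa,&&H(u)=\phi(u)^\kappa,&&\omega=\kappa^2;\\ &\text{(b)}\quad F=y_{t-1}^\kappa-y_t^\kappa,&&H(u)=\phi(u/\nu)^\kappa-\phi(u)^\kappa,&&\omega=F.\end{aligned}$$

Subscripts on $F$ denote derivatives, with $F_k=\partial F/\partial S_k$. The bare symbol $\partial$ stands for $\partial_X$ or $\partial_Y$.

The function $F$ has two exact invariances for $t\ge2$. First,

$$F^t(0,Y,S)=F^{t-1}(Y,0,S). \tag{5}$$

Second, consider the flow $\dot X=-M-X$, $\dot Y=-Y+\sum k(k-1)S_k$, $\dot S_k=-kS_k$. Along it $\dot M=-2M$, and induction gives $\dot y_r=y_r$ for $r\ge1$. Thus $\dot F=\kappa F$, which rearranges to

$$L(\nu F_Y-F_X)=\kappa F+(2X+Y)F_X+YF_Y+\sum kS_kF_k+\sum k(N_k-S_k)\big[(k-1)F_Y-F_X\big]. \tag{6}$$

**Lemma 3.** *Let $t\ge2$, $0<n\le\delta_0N$ and $\eta\le\delta_0$. Take $T\ge\min(t,\tau)$ in case (a) and $T\ge t$ in case (b), and put $\rho=1/n+T/N$. Then*

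$$\begin{gathered}|\partial F|\le C\rho\omega,\qquad|\partial^2F|\le C\rho^2\omega,\qquad|F_k|\le Ck^2\frac TN\omega,\\ |\partial F_k|\le Ck^3\rho\frac TN\omega,\qquad|F_{kk}|\le Ck^5\frac{T^2}{N^2}\omega.\end{gathered} \tag{7}$$

*In case (b), $F/n$ is within constant factors of a function that is nonincreasing in $X$ and $Y$. Finally, in cases (a) and (b) respectively,*

$$|y_t-\phi(\theta_t\tilde n)|\le C\tau\Big(\eta+\frac nN\Big),\qquad \Big|\ln\frac F{H(\theta_t\tilde n)}\Big|\le Ct\Big(\eta+\frac nN\Big). \tag{8}$$

The proof is in Appendix B. By (5), Eq. (8) also holds for $t=1$, $Y=0$.

Along the exploration we follow

$$V=V(A,B,S)=\mathbb E\,F^t(W_A,W'_B,S),$$

and set $V=0$ if $j$ is hit. By (5), $V$ does not change when a new layer starts. When the exploration is decided, $V$ is the indicator of our event. We write $\mathbb E\Delta V$ for its expected change in one step, given the past.

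**Lemma 4.** *In case (a), for $x\le C\ln N$ and with $\psi=D^2H$,*

$$\mathbb E\Delta V=\frac{2\chi}L\,\frac{\log_\nu(N/n)\,\psi(\theta_t\tilde n)}{\tilde n}+O\Big(\frac{\kappa^3}N\Big[\frac U{n^2}+\frac{\ln N}{n^{3/2}}\Big]\Big). \tag{9}$$

*In case (b), for $n\ge\ln N$, with $\rho=1/n+\bar x/N$ and $k$ the degree of the step,*

$$|\mathbb E\Delta V|\le\frac CN(\bar x\rho+U\rho^2)V+Ce^{-cn},\qquad V+\Delta V\le CkV+Ce^{-cn}. \tag{10}$$

*If $n\ge\delta N$ and $t\ge2$, then $V-F(A,B,S)$ is $O(\kappa^2/N)$ in case (a) and $O(V\bar x^2/N)$ in case (b).*

This is the central estimate. It is proved in Appendices C and D.

### 3.3 Short runs and the end of the exploration

Over a short run we compare the exploration with a *frozen rule*. Under this rule, degree $k$ is found with a fixed probability and no two stubs of the run are paired together. For the run from $i$ this probability is $Q(k)$.

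Let $U'$ be the sum of the squared degrees of the root of the run, of $j$, and of the nodes found in the run. Then

$$\sum_{\text{outcomes}}(\text{degree of the step})\cdot|\text{true probability}-\text{frozen probability}|\le CU'/N. \tag{11}$$

Indeed, each removed node of degree $k$ lowers the probability of that degree by $O(k/N)$. The relative change of the denominator and the probabilities of the outcomes excluded by the frozen rule are $O(U'/N)$.

**Lemma 5.** *In case (b), consider a run of at most $m_0=C_0\bar x$ steps. Let $J\ge0$ be a martingale under the frozen rule, and suppose that a step of degree $k$ multiplies $J$ by at most $Ck$. Let $U$ be defined like $U'$, with fourth powers. At the end of the run,*

$$\mathbb EJ=J_0\,[1+O(\bar x^2/N)],\qquad\mathbb E[UJ]\le C\bar xJ_0.$$

**Proof.** By (11), $|\mathbb E\Delta J|\le CU'J/N$. The sum of $U'/N$ over the run is deterministically at most $Cm_0^2k_{\max}^2/N\le C$. Hence $\mathbb EJ_m\le CJ_0$ at every step $m$.

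By (2), $\mathbb E[(U_{m+1}-U_m)J_{m+1}\mid\text{past}]\le CJ_m$. Gronwall's inequality now gives $\mathbb E[U_mJ_m]\le C(m+1)J_0$. Since $U'\le U$, summing the drifts proves the first claim. ∎

**Lemma 6.** *When the exploration is stopped, the conditional probability of our event is $V+O(\kappa^2/N)$ in case (a) and $V[1+O(\bar x^2/N)]$ in case (b).*

**Proof.** Mark the $A$ stubs of the current layer. The free stubs are still paired uniformly. The number $d_{ij}-(x-t)$ is the length of the shortest path from $j$ that ends in a marked stub.

Suppose $t=1$, and pair the stubs of $j$ in turn. Each hits a marked stub with probability $A/M+O(\kappa A/N^2)$. Loops at $j$ have probability $O(\kappa/N)$ per step and change the chance of a hit by $O(A/N)$. So the required probability is $F(A,0,S)+O(\kappa^2A/N^2)$. Taylor's formula gives the same expression for $V$. In case (b) we have $F\ge A/M$, so the error is relatively $O(1/N)$.

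Now suppose $t\ge2$ and $A\ge\delta N$. Explore from $j$, with stub counts $(a,b)$ and a counter $s$ that decreases from $t$ to $1$. The frozen rule finds degree $k$ with probability $kS_k/M$ and a marked stub with probability $A/M$. With $y_r$ evaluated at $(A,0,S)$ and $y_{-1}=1$, put

$$\text{(a)}\ \ J=y_s^ay_{s-1}^b,\qquad\text{(b)}\ \ J=y_{s-1}^ay_{s-2}^b-y_s^ay_{s-1}^b.$$

Hitting a marked stub sets $J=0$, except that it sets $J=1$ in case (b) when $s=1$. Then $J$ starts at $F(A,0,S)$ and ends at the indicator of our event. It is a martingale under the frozen rule, because $y_{r+1}=g(y_r)$ for all $r\ge0$ when $Y=0$.

Each step ends this run with probability at least $c$. In case (a), Eq. (11) and the Cauchy–Schwarz inequality bound the total drift by

$$\frac CN\sum_m(\kappa^2+m)e^{-cm}=O(\kappa^2/N).$$

In case (b), Appendix B shows that $y_r\ge c$ and that successive differences $y_{r-1}-y_r$ are comparable. For $s\ge2$ write

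$$J=y_{s-1}^ay_{s-2}^b\big(1-e^{-a\ell_s-b\ell_{s-1}}\big),\qquad \ell_s=\ln(y_{s-1}/y_s)\asymp\ell_{s-1}.$$

For $s=1$ we have $J\ge c$ while the run lasts. Thus a step of degree $k$ multiplies $J$ by at most $Ck$, and Lemma 5 applies. Since $J_0\ge c^t$, the chance that the run exceeds $C_0\bar x$ steps is below $J_0/N$ for large $C_0$.

In both cases, Lemma 4 replaces $F(A,0,S)$ by $V$. ∎

## 4. Probability of a given distance

We prove Theorem 1, so we are in case (b). Write $\Pi=\Pi_{ij}(x)$.

*Properties of $H$.* The function $\phi^\kappa$ is convex, so

$$H(u)/u=-\int_{1/\nu}^1(\phi^\kappa)'(us)\,ds$$

is nonincreasing. Also $\phi\ge\mathbb P(W=0)\ge Q(1)\ge c$, and $f'\ge c$ on $[Q(1),1]$. The equation for $\phi$ therefore gives $H(\nu u)\ge cH(u)$.

It follows that $H(u)\le CH(u')$ for $u\le u'\le\nu u$. Since $H(u)\ge cu$ near zero, it also follows that $\Pi\ge e^{-C\bar x}$.

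Call a term *negligible* if it is $O(\Pi/N^4)$. Take $m_0=C_0\bar x$ with $C_0$ so large that all terms $e^{-cm_0}$ below are negligible.

*The first $m_0$ steps.* Put

$$J=\mathbb E\,H\big(\theta_t(W_A+W'_B/\nu)\big),$$

with $J=0$ if $j$ is hit. Then $J_0=\Pi$. If $k$ has law $Q$, then $W_{k-1}/\nu$ has the law of $W$. So $J$ is a martingale under the frozen rule.

Deleting one copy of $W$ multiplies $J$ by at most $1/\mathbb P(W=0)$. Replacing one copy by $k-1\ge1$ copies in the next layer multiplies it by at most $Ck$, because

$$H\Big(u+\sum_lv_l/\nu\Big)\le\sum_lH(u+v_l/\nu)\le C\sum_lH(u+v_l).$$

Thus Lemma 5 applies up to step $m_0$, or up to the end of the exploration if that comes first.

*Passing from $J$ to $V$.* At that time $\bar x\eta\le C$ and $n\le C\bar xk_{\max}$. By Lemma 1, $W_A+W'_B\le C'\bar xk_{\max}$ except with negligible probability. On this event the right side of the second bound in (8) is $O(1)$.

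Let $\Lambda=W_A+W'_B/\nu$. Under the size-biased law of $\Lambda$, the variables $\Lambda$ and $H(\theta_t\Lambda)/\Lambda$ are negatively correlated, since one increases and the other decreases. Hence

$$\mathbb E[\Lambda H(\theta_t\Lambda)]\le\frac{\mathbb E\Lambda^2}{\mathbb E\Lambda}\,J\le CnJ.$$

Up to negligible terms, (8) now gives $V\le CJ$ and $|V-J|\le C\bar xUJ/N$. By Lemma 5,

$$\mathbb EV=\Pi\,[1+O(\bar x^2/N)],\qquad\mathbb E[UV]\le C\bar x\,\Pi. \tag{12}$$

*The remaining steps.* Discard the exploration if $n<c_0m$ at some step $m\ge m_0$. By Lemma 2 this has negligible probability. Otherwise (10) gives, up to negligible terms,

$$|\mathbb E\Delta V|\le\frac CN(\bar x\bar\rho_m+U\bar\rho_m^2)V,\qquad\bar\rho_m=\frac1m+\frac{\bar x}N.$$

Since $U\le KN$, the coefficients of $V$ have deterministic bounds whose sum over $m\le N$ is $O(1)$. The Gronwall argument of Lemma 5, started from (12), gives $\mathbb EV_m\le C\Pi$ and $\mathbb E[U_mV_m]\le Cm\Pi$. The total drift is therefore at most

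$$\frac{C\Pi}N\sum_{m\le N}(\bar x\bar\rho_m+m\bar\rho_m^2)\le C\,\Pi\,\frac{\bar x^2}N.$$

Together with (12) and Lemma 6, this proves Theorem 1. ∎

## 5. Leading finite-size correction

We prove Theorem 2, so we are in case (a).

*Reduction to logarithmic distances.* Run the exploration without a counter. By Lemma 2, except with probability $N^{-5}$, we have $n\ge c_0m$ at all running steps $m\ge C\ln N$. A completed layer that starts with $n$ stubs takes at least $n/2$ steps. So there are only $O(\ln N)$ layers.

Except with the same probability, the subsequent run from $j$ ends within $O(\ln N)$ steps. Thus, for $x_0=\lceil C\ln N\rceil$ with $C$ large,

$$\mathbb P(x_0<d_{ij}<\infty)\le N^{-4}. \tag{13}$$

By Lemma 1, $\Phi_{ij}(\theta)-\Phi_{ij}(\infty)$ and $D^2\Phi_{ij}(\theta)$ are $O(\theta^{-c})$. It therefore suffices to treat $x\le x_0$.

*Cancelling the drift.* Put

$$h=\log_\nu(N/\tilde n)+A/\tilde n,\qquad\Psi=\mathbb E\,\psi\big(\theta_t(W_A+W'_B/\nu)\big).$$

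Neither quantity changes when a new layer starts. Set $h=\log_\nu N$ if $n=0$, and $\Psi=0$ if $j$ is hit.

As $H$ is the Laplace transform of $W_\kappa$, we have $|\psi|,|D\psi|\le C$ and $|\psi(u)|\le C\kappa u$. Lemma 1 gives $\Psi=\psi(\theta_t\tilde n)+O(n^{-1/2})$. A step of degree $k$ that does not hit $j$ changes both $h$ and $\Psi$ by $O(k/n)$.

Under the frozen rule, $\Psi$ and $\tilde n$ have zero drift within a layer, and $A$ decreases by one. So $h$ has drift $-1/\tilde n+O(n^{-2})$. Passing to the true rule with (11), we obtain

$$\mathbb E\Delta(h^2\Psi)=-\frac{2h\Psi}{\tilde n}+O\Big(\frac h{n^2}+\frac{\kappa h^2U}{Nn}\Big).$$

Here $h=\log_\nu(N/n)+O(1)$ and $h^2/N\le C/n$. Comparison with (9) shows that $V^*=V+\chi h^2\Psi/L$ satisfies

$$|\mathbb E\Delta V^*|\le\frac{C\kappa^3}N\Big[\frac U{n^2}+\frac{\ln N}{n^{3/2}}\Big]. \tag{14}$$

*Summation.* At step $m$ we have $\mathbb EU\le2k_i^4+Cm$. The event $n<c_0m$ has probability at most $e^{-cm}$, and on it $U\le Cm^4+\kappa^4$. So the expectations of (14) sum to $O(\kappa^3k_i^4\ln N/N)$.

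At the start, (8) and Lemma 1 give $V=\Phi_{ij}(\theta_x)+O(\kappa k_i^2\ln N/N)$. Also $\Psi=D^2\Phi_{ij}(\theta_x)$ and $h^2=(\log_\nu N)^2+O(k_i\ln N)$.

Unless the exploration is abandoned, $h^2\Psi=O(\kappa)$ at the end:

- if the exploration is decided, then $\Psi=0$;
- if $A\ge\delta N$, then $h=O(1)$;
- if $t=1$, then $|\Psi|\le C\kappa n/N$.

Lemma 6 identifies the final mean of $V$ with $p^-_{ij}(x)+O(\kappa^2/N)$. This proves Theorem 2. ∎

## 6. Average path length

Define the average path length over connected pairs by

$$l=\frac{\sum_{i\ne j}\mathbb E[d_{ij};\,d_{ij}<\infty]}{\sum_{i\ne j}\mathbb P(d_{ij}<\infty)}.$$

Let $W_*$ be $W_k$, with $k$ drawn from $P$, conditioned on $W_k>0$. Let $\gamma$ be Euler's constant and $\beta_r=2\pi r/\ln\nu$.

**Corollary.** *Under (2),*

$$l=\frac{\ln[(\nu-1)L]-\gamma-2\,\mathbb E\ln W_*}{\ln\nu}+\frac12+\Omega+O\Big(\frac{(\ln N)^2}N\Big), \tag{15}$$

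*where*

$$\Omega=\sum_{r\ge1}\frac1{\pi r}\,\mathrm{Im}\Big\{[(\nu-1)L]^{\mathrm i\beta_r}\,\Gamma(1+\mathrm i\beta_r)\,\big(\mathbb EW_*^{-\mathrm i\beta_r}\big)^2\Big\}.$$

The first term appears in [3]. The corollary shows that the mean of the limit law gives the mean distance in the finite network, with an almost $1/N$ error.

**Proof.** Let $\mathcal E$ be an independent standard exponential variable, and put

$$\zeta=\log_\nu\frac{(\nu-1)L\,\mathcal E}{W_{k_i}W'_{k_j}},\qquad\text{so that}\quad\mathbb P(\zeta>x)=\Phi_{ij}(\theta_x).$$

By (13),

$$\mathbb E[d_{ij};d_{ij}<\infty]=\sum_{0\le x<x_0}[p^-_{ij}(x)-p^-_{ij}(x_0)]+O(N^{-3}).$$

The analogous formula holds for $\lceil\zeta\rceil$ with error $O(k_ik_j/N)$, by Lemma 1 and the bound $1-\Phi_{ij}(\theta)\le k_ik_j\theta$.

The sum of $|u^2-u|e^{-u}$ over any geometric progression of ratio $\nu$ is bounded. Hence $\sum_x|D^2\Phi_{ij}(\theta_x)|\le C$. By Theorem 2, the two means differ by $O((k_ik_j)^4(\ln N)^2/N)$. The two probabilities of being finite differ by $O((k_ik_j)^4\ln N/N)$.

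Average over $i,j$ using (2). Adding the diagonal terms costs $O(\ln N/N)$. Up to the stated error, $l$ is therefore $\mathbb E\lceil\zeta\rceil$, with two independent copies of $W_*$ in the denominator of $\zeta$.

Finally use the boundedly convergent series $\lceil\zeta\rceil=\zeta+\frac12+\sum_{r\ge1}\sin(2\pi r\zeta)/(\pi r)$, together with $\mathbb E\ln\mathcal E=-\gamma$ and $\mathbb E\mathcal E^{\mathrm i\beta}=\Gamma(1+\mathrm i\beta)$. ∎

We close the section with three examples.

*Regular networks.* For degree $r\ge3$ we have $W=1$ and $\chi=0$, so

$$p^-_{ij}(x)=\exp\Big[-\frac{r(r-1)^x}{(r-2)N}\Big]+O\Big(\frac{\ln N}N\Big).$$

For $r=3$, Eq. (1) is this law shifted by one full link.

*Poisson degrees.* Suppose the degree moments converge to those of a Poisson law with mean $\nu>1$, and delete isolated nodes. Both theorems apply, and

$$\chi\to\frac{2-\nu^2}{2\nu(\nu-1)}.$$

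The correction changes sign at $\nu=\sqrt2$.

*Exponential degrees.* If the moments converge to those of $P(k)\propto e^{-k/a}$, $k\ge1$, with $\nu>1$, then both theorems apply, and

$$\chi\to\frac{(\nu+2)(4+2\nu-3\nu^2)}{8\nu(\nu-1)}.$$

## 7. Conclusions

In networks with a positive fraction of nodes of degree one, a single formula gives the probability of every distance up to $\sqrt N/k_{\max}$, with relative error $O((x+\ln N)^2/N)$. For all degree sequences satisfying (2), the leading correction to the distance distribution has a coefficient determined by the first four degree moments. The average path length follows up to $O((\ln N)^2/N)$.

The results concern the pairing model, without conditioning on the absence of loops and multiple links. They do not cover networks approaching the percolation threshold, or scale-free networks with a diverging sixth moment.

## Appendices

### Appendix A

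**Proof of Lemma 1.** Let $\xi$ have generating function $f$, so that $\nu W$ has the law of $W_\xi$. Since $\xi$ is bounded for each $N$, all moments of $W$ are finite and $\mathbb EW=1$. Taking $p$-th powers expresses $(\nu^p-\nu)\mathbb EW^p$ through lower moments of $W$ and the first $p$ moments of $\xi$. This gives the moment claims.

For $s\le0$, use $e^{sW}\le1+sW+s^2W^2/2$.

For $0\le u\le1/k_{\max}$ we have $\ln\mathbb Ee^{u\xi}\le\nu u+C'u^2$. Suppose that $\ln\mathbb Ee^{sZ_r/\nu^r}\le s+Cs^2$ on $[0,c/k_{\max}]$, with $c$ small. Then the same quantity for $r+1$ is at most $s+(C/\nu+4C')s^2$. Choosing $C=4C'\nu/(\nu-1)$ closes the induction, and Fatou's lemma passes to $W$.

Let $q=\mathbb P(W=0)$. For a small constant $\varepsilon$ we have $\phi(1)\le1-\varepsilon$ and $f(1-\varepsilon)\le1-(1+c)\varepsilon$. Convexity gives $f(u)-q\le(1-c)(u-q)$ on $[q,1-\varepsilon]$. Hence $\phi(s)-q\le Cs^{-c}$, and $\mathbb P(0<W\le u)\le Cu^c$. Given $W_n>0$, the sum dominates its first positive term, so the bound extends to $W_n$. ∎

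### Appendix B

**Proof of Lemma 3.** The functions $g',g'',g'''$ are bounded on $[0,1]$. Choose $\varepsilon$, and then $\delta_0$, so that $g'\ge1+c$ on $[1-\varepsilon,1]$ and $y_2\ge1-\varepsilon$.

*The orbit.* The sequence $y_r$ decreases. Put $e_r=1-y_r$, and let $r_*$ be the first index with $e_r>\varepsilon$. From $e_{r+1}=n/M+g(1)-g(y_r)$ and convexity,

$$e_2\asymp n/N,\qquad g'(y_r)e_r\le e_{r+1}\le Ce_r\quad(r\ge2).$$

Thus $e_r$ grows geometrically until $r_*$, and $r_*\le C\tau$.

The concave function $u-g(u)$ is at least some $c_1>0$ at $1-\varepsilon$. So for $r\ge r_*$, either $y_r-y_{r+1}\ge c_1/2$ or $g'(y_r)\le\lambda:=1-c_1/2$. The first alternative occurs at most $2/c_1$ times. Consequently, any solution of $v_{r+1}=g'(y_r)v_r+s_r$, $r\ge2$, satisfies

$$\begin{aligned}|v_r|&\le e_r\Big(\frac{|v_2|}{e_2}+\sum_{2\le l<r}\frac{|s_l|}{e_l}\Big)&&(r\le r_*),\\ |v_r|&\le C\lambda^{r-r_*}|v_{r_*}|+C\sum_{r_*\le l<r}\lambda^{r-l}|s_l|&&(r>r_*).\end{aligned} \tag{16}$$

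Define

$$b_r=\begin{cases}e_2/e_r+e_r+1/T,&2\le r<r_*,\\ \lambda^{(r-r_*)/2}+1/T,&r\ge r_*.\end{cases}$$

If $|v_2|\le e_2$ and $|s_r|\le b_re_r$, then (16) gives $|v_r|\le C\min(e_r,b_r)$ for $2\le r\le t$.

*Derivatives of the orbit.* Let $\alpha,\beta\in\{X,Y,k\}$, and put $\rho_X=\rho_Y=\rho$ and $\rho_k=k^2T/N$. At a fixed argument $u$,

$$\partial g=-\frac gM,\qquad\partial_kg=\frac kM(u^{k-1}-g),\qquad\partial_\alpha\partial_\beta g=-\frac{\partial_\alpha M\,\partial_\beta g+\partial_\beta M\,\partial_\alpha g}M.$$

At $u=y_r$ these formulas give

$$|\partial_\alpha g|\le C\rho_\alpha b_re_r,\qquad|\partial_\alpha g'|\le C\rho_\alpha b_r,\qquad|\partial_\alpha\partial_\beta g|\le C\rho_\alpha\rho_\beta b_re_r.$$

The first derivatives of $y_r$ solve the linear recursion with source $\partial_\alpha g$. The second derivatives solve it with source

$$g''\,\partial_\alpha y_r\,\partial_\beta y_r+\partial_\alpha g'\,\partial_\beta y_r+\partial_\beta g'\,\partial_\alpha y_r+\partial_\alpha\partial_\beta g.$$

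Starting from $y_2=g(1-X/M)$, we obtain in turn

$$|\partial_\alpha y_r|\le C\rho_\alpha\min(e_r,b_r),\qquad|\partial_\alpha\partial_\beta y_r|\le C\rho_\alpha\rho_\beta\min(e_r,b_r). \tag{17}$$

The derivatives of $y_1$ obey the bounds for $r=2$. This proves (7) in case (a).

*Case (b).* Now $y_r\ge S_1/M\ge c$. Also $g'\ge c$ on the range of the orbit, because (2) forces a positive fraction of the stubs to lie on nodes with $2\le k\le C$. Put

$$\mu_r=\int_0^1g'\big(y_r+u(y_{r-1}-y_r)\big)\,du\asymp1.$$

Then $y_1-y_2=(Y+X\mu_1)/M$, and $y_r-y_{r+1}=\mu_r(y_{r-1}-y_r)$ for $r\ge2$. Hence

$$F=\frac{Y+X\mu_1}M\ \prod_{r=2}^{t-1}\mu_r\ \sum_{l=0}^{\kappa-1}y_{t-1}^ly_t^{\kappa-1-l}. \tag{18}$$

Set $b_1=b_2$. By (17), $|\partial_\alpha\ln\mu_r|\le C\rho_\alpha b_r$ and $|\partial_\alpha\partial_\beta\ln\mu_r|\le C\rho_\alpha\rho_\beta b_r$. The second bound gains a factor $k$ when $\partial_k$ is involved, since $|\partial_kg''|\le Ck^3/N$.

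As $T\ge t$, we have $\sum_{r\le t}b_r\le C$. Differentiating the logarithm of (18) proves (7).

For small $\delta_0$, both $y_2$ and the coefficients of $g$ are nonincreasing in $X$ and $Y$. So is $\mu_r$ for $r\ge3$. The monotonicity claim follows from $F\asymp(n/N)\prod_{r=3}^{t-1}\mu_r$.

*Proof of (8).* In case (a), take $\kappa=1$ and $T=\tau$, and measure changes of $F$. In case (b), take $T=t$ and measure changes of $\ln F$.

By (7), moving $S$ to $(N_k)$ costs $O(T\eta)$. At $S=(N_k)$, Eqs. (6) and (7) give $|\nu F_Y-F_X|\le CT\omega/N$. So moving from $(X,Y)$ to $(\tilde n,0)$ costs $O(Tn/N)$.

Now use (5) and repeat, passing from $F^t(\tilde n,0)$ to $F^{t+s}(\tilde n\nu^{-s},0)$. The $s$-th repetition costs $O((T+s)\nu^{-s}n/N)$, and these costs sum to $O(Tn/N)$.

At the state $(u,0,(N_k))$, the recursion gives

$$y_r=\mathbb E(1+u/L)^{-(Z_0+\dots+Z_{r-1})}.$$

With $u=\tilde n\nu^{-s}$ and $r=t+s$, this tends to $\phi(\theta_t\tilde n)$ as $s\to\infty$. The same holds with $t-1$ in place of $t$, and (8) follows. ∎

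### Appendix C

We prove Lemma 4, except for the evaluation of the main term in (9).

Let $w$ have the size-biased law of $W$, and let $u$ be uniform on $[0,w]$. Take these independent of all other variables, and put

$$\hat z=(\hat X,\hat Y,S)=(W_{A-1}+w-u,\ W'_B+\nu u,\ S).$$

Given the other variables, the mean of $1/(\hat X+\hat Y)$ is at most $\mathbb E[1/w]\le1$.

By Lemma 1, each random point used below has $X+Y\le\delta_0N/2$ except with probability $e^{-cN^{5/6}}$. Multiply $F$ by a smooth function of $(X+Y)/N$ that equals one up to $\delta_0/2$ and vanishes beyond $\delta_0$. This preserves (7) and changes the expectations below only by omitted terms.

*The identity.* Let $V^k=V(A-1,B+k-1,S)$, and let $V^{k,-}$ be the same quantity with $S_k$ reduced by one. The table in Section 3.1 gives

$$\begin{aligned}(M+\kappa-1)\,\mathbb E\Delta V={}&(A-1)[V(A-2,B,S)-V]+B[V(A-1,B-1,S)-V]\\&+\sum kS_k[V^{k,-}-V]-\kappa V.\end{aligned} \tag{19}$$

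The branching property and integration along a segment give

$$\begin{aligned}\sum_kQ(k)[V^k-V]&=\mathbb E\big[F(W_{A-1},W'_B+\nu W,S)-F(W_{A-1}+W,W'_B,S)\big]\\&=\mathbb E(\nu F_Y-F_X)(\hat z).\end{aligned} \tag{20}$$

Substitute (6) into (20), and the result into (19). This yields

$$(M+\kappa-1)\,\mathbb E\Delta V=I_1+I_2+I_3-I_4, \tag{21}$$

where

$$\begin{aligned}I_1&=\kappa[\mathbb EF(\hat z)-V],\\ I_2&=(A-1)[V(A-2,B,S)-V]+B[V(A-1,B-1,S)-V]\\&\qquad+\mathbb E\big[(2\hat X+\hat Y)F_X(\hat z)+\hat YF_Y(\hat z)\big],\\ I_3&=\sum kS_k\big[V^{k,-}-V^k+\mathbb EF_k(\hat z)\big],\\ I_4&=\sum k(N_k-S_k)\big[V^k-V-\mathbb E\big((k-1)F_Y-F_X\big)(\hat z)\big].\end{aligned}$$

*A common base point.* Let $z^\circ=(X^\circ,Y^\circ,S)=(W_{(A-2)_+},W'_{(B-1)_+},S)$. In its first two coordinates, every point above is $z^\circ$ plus an independent nonnegative displacement. This displacement has $L^3$ norm $O(k)$ in $V^k$ and $V^{k,-}$, and $O(1)$ otherwise.

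Put $R=(A-X^\circ)_++(B-Y^\circ)_+$ and $\mathcal G=\{R\le n/2\}$. By Lemma 1, $R$ has a sub-Gaussian tail on the scale $\sqrt n$. In particular $\mathbb P(\mathcal G^c)\le Ce^{-cn}$.

On $\mathcal G^c$, use $0\le F\le1$, the first-derivative bounds in (7) with $T=\bar x$, and the bound on $1/(\hat X+\hat Y)$. The contribution to (21) is

$$O\big(\kappa^2(\bar x+U)e^{-cn}\big). \tag{22}$$

On $\mathcal G$, take $T=\tau$ in case (a) and $T=\bar x$ in case (b). Evaluate $\rho$ and $\omega$ at $(A,B,S)$.

All relevant points $(X',Y',S')$ dominate $(\min(A,X^\circ),\min(B,Y^\circ))$ in their first two coordinates. So $X'+Y'\ge n/2$, and (7) holds there with these values of $\rho$ and $T$, up to constants. In case (b), the weight at such a point satisfies

$$F(X',Y',S')\le C\omega\,\frac{X'+Y'}n\,e^{CTR/N}. \tag{23}$$

To see this, move from $(A,B)$ down to the coordinatewise minimum using $|\partial\ln F|\le C\rho$. Then move up using the monotonicity in Lemma 3. Lowering $S_k$ by at most one costs a bounded factor, since $k^2T\le N$.

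Every fixed moment of the exponential in (23) is bounded, since $T\sqrt n\le CN$. The weight therefore contributes a factor $O(1+k/n)$ to the expected Taylor remainders below.

*The four terms on $\mathcal G$.* Expand around $z^\circ$. First, $I_1=O(\kappa\rho\omega)$.

In $I_4$ the first-order terms cancel. Each bracket is $O(k^3\rho^2\omega)$, so $I_4=O(U\rho^2\omega)$.

Up to $O(n\rho^2\omega)$, the term $I_2$ equals

$$\mathbb E\big[\big(2(X^\circ-A)+Y^\circ-B\big)F_X(z^\circ)+(Y^\circ-B)F_Y(z^\circ);\,\mathcal G\big].$$

Replacing the derivatives by their values at $(A,B,S)$ costs $O(n\rho^2\omega)$. Both $\mathbb E[X^\circ-A;\mathcal G]$ and $\mathbb E[Y^\circ-B;\mathcal G]$ are $O(1)$. Hence $I_2=O(n\rho^2\omega)$.

In $I_3$ the terms $F_k(z^\circ)$ cancel. Each bracket is at most

$$C\Big(1+\frac kn\Big)\Big(k^5\frac{T^2}{N^2}+k^4\rho\frac TN\Big)\omega\le Ck^5\rho\frac TN\,\omega.$$

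By (2), $I_3=O(T\rho\omega)$. Since $\rho\le n\rho^2\le U\rho^2$, the contributions of $\mathcal G$ satisfy

$$I_1+I_2-I_4=O(\kappa U\rho^2\omega),\qquad I_3=O(T\rho\omega). \tag{24}$$

*Conclusion in case (b).* With probability at least $1/2$, the point $(W_A,W'_B)$ lies within $C\sqrt n$ of $(A,B)$. Since $\rho\sqrt n\le C$, this gives $V\ge c\omega$ for $n\ge\ln N$. Now (22)–(24) prove both parts of (10).

*The last claim of Lemma 4.* In both cases, the same expansion around $(A,B,S)$ gives $V-F(A,B,S)=O(n\rho^2\omega+e^{-cn})$. For $n\ge\delta N$ this is the stated bound. ∎

### Appendix D

We prove (9). We are in case (a) with $T=\tau$, so $\rho\le C/n$. Put $c_k=k(k-1-\nu)/(\nu L)$.

**Lemma 7.** *At the states of Lemma 3, both $\partial_XF_k$ and $\nu\,\partial_YF_k$ equal*

$$c_k\,\frac{\log_\nu(N/n)\,\psi(\theta_t\tilde n)}{\tilde n}+O\Big(\frac{\kappa^3k^3(1+\tau^4\eta)}{Nn}\Big).$$

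**Proof.** We use the notation of Appendix B. Let $\mathcal D=X\partial_X+Y\partial_Y$ and $\|v\|=|v|+n|\partial_Xv|+n|\partial_Yv|$.

For $p=2$, and then for $p=3$, the source in the recursion for $\partial^py_r$ is $O(e_r^2/n^p)$. So (16) gives $|\partial^py_r|\le Ce_r^2/n^p$.

The sequence $\mathcal De_r-e_r$ starts at $O(e_2^2)$ and solves the linear recursion with source $O(e_r^2)$. Its derivative is $\mathcal D\partial e_r$. Hence $\|\mathcal De_r-e_r\|\le Ce_r^2$.

Fix $r_*$ at its value for the given state, and put $v_r=\partial_ky_r-c_k\min(r,r_*)\mathcal Dy_r$. This solves the linear recursion with

$$s_r=\frac kM(y_r^{k-1}-y_{r+1})+c_k\min(r,r_*)\frac nMy_{r+1}+c_k\mathbf 1_{r<r_*}\mathcal De_{r+1}.$$

For $r<r_*$ we have, in the norm $\|\cdot\|$,

$$y_r^{k-1}=1-(k-1)e_r+O(k^2e_r^2),\qquad e_{r+1}=\nu e_r+O(e_2+e_r^2+\eta e_r), \tag{25}$$

and $L/M=1+O(\eta+e_2)$. The first and last terms of $s_r$ have leading parts $-c_k\nu e_r$ and $c_k\nu e_r$, which cancel. Thus

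$$\|s_r\|\le Ck^3(re_2+e_r^2+\eta e_r)/N\qquad(r<r_*).$$

Also $\|s_r\|\le Ck^2/N$ for $r\ge r_*$, and $\|v_2\|\le Ck^2e_2/N$. By (16), $|v_r|\le Ck^3(1+\tau\eta)e_r/N$. Differentiating the recursion adds only a source $O(e_r|v_r|/n)$, so $\|v_r\|$ obeys the same bound.

By (25), $r_*=\log_\nu(N/n)+O(1+\tau\eta)$. Moreover $(r_*-t)_+e_t\le C$ and $\|\mathcal Dy_t\|\le Ce_t$. Multiplying $v_t$ by $\kappa y_t^{\kappa-1}$ and differentiating gives

$$\partial F_k=c_k\log_\nu(N/n)\,\partial\mathcal DF+O\Big(\frac{\kappa^2k^3(1+\tau\eta)}{Nn}\Big).$$

Finally, consider $y_t-\phi(\theta_t\tilde n)$ on the trapezoid $X,Y\ge0$, $n/2\le X+Y\le n$. By (8) it is $O(\epsilon)$, with $\epsilon=\min\{1,\tau(\eta+n/N)\}$. Its third derivatives are $O(n^{-3})$. The interpolation inequality for derivatives bounds those of order $p=1,2$ by $C\epsilon^{1/3}n^{-p}$.

Therefore $\partial_X\mathcal DF$ and $\nu\,\partial_Y\mathcal DF$ both equal $\psi(\theta_t\tilde n)/\tilde n+O(\kappa^3\epsilon^{1/3}/n)$. The lemma follows from $\tau\epsilon^{1/3}\le C(1+\tau^4\eta)$. ∎

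**Proof of (9).** By (22) and (24), only the contribution of $\mathcal G$ to $I_3$ can exceed the error in (9). There the $k$-th bracket is the mean of

$$F_k(\hat z)-F_k(W_{A-1},W'_{B+k-1},S)+O(\kappa^2k^5\tau^2/N^2).$$

Relative to $(W_{A-1},W'_B)$, the two points increase $X+Y/\nu$ by amounts with means $\mathbb EW^2$ and $(k-1)/\nu$. Integrate Lemma 7 along the two displacements.

The function $G=\log_\nu(N/n)\,\psi(\theta_t\tilde n)/\tilde n$ has derivatives $O(\tau/n^2)$. The points involved lie within $O(\sqrt n+k)$ of $(A,B)$ in $L^2$. Also $1+\tau^4\eta\le CU/n$. Hence

$$I_3=G(A,B)\sum_kkS_k\,c_k\Big(\mathbb EW^2-\frac{k-1}\nu\Big)+O\Big(\kappa^3\Big[\frac U{n^2}+\frac{\ln N}{n^{3/2}}\Big]\Big).$$

Replacing $S_k$ by $N_k$ here, and $M+\kappa-1$ by $L$ in (21), stays within the error of (9).

We have $\sum_kQ(k)k(k-1-\nu)=\sigma^2$. With the value of $\mathbb EW^2$ from Lemma 1, this gives

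$$\sum_kkN_k\,c_k\Big(\mathbb EW^2-\frac{k-1}\nu\Big)=\frac1{\nu^2}\Big[\frac{\sigma^4}{\nu-1}-\sum_kQ(k)k(k-1-\nu)^2\Big]=2\chi.$$

This proves (9). ∎
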